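\documentclass[journal,onecolumn,letterpaper,10pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{Theo}{\bf Theorem}
\newtheorem{Lem}{\bf Lemma}
\newtheorem{Propo}{\bf Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newcommand{\T}[1]{\mathcal T_u^{(#1)}}
\newcommand{\A}{\mathcal A_u}
\newcommand{\ZK}{\mathbb Z_K}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{Secure Multi-Access Coded Caching:\\ Lifting One Step at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the lifting theorem of Fang, Lu, Liu, and Kang for
secure multi-access coded caching.  In that theorem, $K$ inputs are encoded
into $K$ caches on a cycle so that every $L$ consecutive caches reveal the
corresponding $b$ consecutive inputs and nothing else.  The least possible
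cache size is $\max\{b/L,(K-b)/(K-L)\}$ times the input size.  We observe
that such encoders can be composed and that their optimal costs telescope.
It is therefore enough to change the window length by one.  Subtracting a
shifted neighbor shortens the window, and taking running sums from a random
starting value lengthens it.  Both steps work over every finite abelian
group.  They yield the exact blockwise allocation and the lifted memory-rate
points for all parameters, now over fields of every characteristic.
\end{abstract}

\section{Introduction}

In secure coded caching, a user must decode the file it requests and learn
nothing about the rest of the library \cite{PCC}.  In the cyclic multi-access
network \cite{HKD}, the $K$ users share $K$ caches, and each reads $L$
consecutive ones.  Fang, Lu, Liu, and Kang \cite{FLLK} showed how to move a
secure single-access scheme, the \emph{parent}, to this network without
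changing its broadcast.  They sort the parent's cached symbols into blocks
$(V_0,\ldots,V_{K-1})$, of which user $u$ holds $V_u,\ldots,V_{u+b-1}$, and
they re-encode every block.  Their main theorem \cite[Theorem~4]{FLLK} says
that the optimal storage per cache for a block of \emph{span} $b$, in units of
one input, is
\begin{align}
\mu_{b,L}\triangleq\max\left\{\frac bL,\frac{K-b}{K-L}\right\}
=\begin{cases}
b/L,&b\ge L,\\
(K-b)/(K-L),&b<L.
\end{cases}
\label{eq:mu}
\end{align}
Adding these costs gives their memory-rate family \cite[Theorem~3]{FLLK}.

The lower bound is a short cut-set argument, and the difficulty lies in the
encoders.  For $b\ge L$, the proof in \cite{FLLK} splits an $Lb\times Lb$
decoding matrix into submatrices of binomial coefficients.  It shows that these
are nonsingular in characteristic greater than $K$ by bounding the root
multiplicities of sparse polynomials.  For $b<L$, it transposes the encoder
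for the complementary parameters, aligns the complementary windows, and
samples a solution of the resulting linear system.

We start instead from the two factorizations
\begin{align*}
\frac bL=\prod_{w=L}^{b-1}\frac{w+1}{w}\quad(b\ge L),
\qquad\qquad
\frac{K-b}{K-L}=\prod_{w=b}^{L-1}\frac{K-w}{K-w-1}\quad(b<L).
\end{align*}
Each factor is the value of \eqref{eq:mu} for two window lengths that differ
by one.  Moreover, the output of an encoder for windows of length $w$ is
itself a block of span $w$, so it can be encoded again.  We can thus walk from
$b$ to $L$ in unit steps and lose nothing.

The paper contributes the following.
\begin{itemize}[leftmargin=*]
\item \emph{Reduction to unit steps.}  Recovery and secrecy are preserved
under composition (Lemma~\ref{lem:compose}).  This reduces the construction to
the case $|b-L|=1$.

\item \emph{Elementary proofs for the two steps.}  One step is decoded by a
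telescoping sum (Lemma~\ref{lem:narrow}).  The other is secure because it is a
one-time pad (Lemma~\ref{lem:widen}).  Neither proof uses a determinant, a
rank, duality, or field multiplication.

\item \emph{The full theorem in every characteristic.}  We obtain
\cite[Theorems~3 and~4]{FLLK} and the rate-one point
\cite[Proposition~2]{FLLK} for all parameters (Theorems~\ref{thm:family}
and~\ref{thm:exact}).  On binary data, the lifting uses only shifts and XORs.
\end{itemize}

Our chain of steps cuts the inputs into more packets than the encoders of
\cite{FLLK} do.  The packet count does not enter the results just listed.
Appendix~\ref{app:packets}, which the main proof does not use, shows that the
same two formulas also attain the packet counts of
\cite[Theorems~1 and~2]{FLLK} under the field hypothesis made there.  We do
not reprove the converse bounds for unrestricted schemes in \cite{FLLK}, or
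the approximation and optimality results drawn from them.  Those results use
the construction only through the points of Theorem~\ref{thm:family}.

\subsection{Related work}

Coded caching is due to Maddah-Ali and Niesen \cite{MN}.  A transformation
from single-access to multi-access schemes without secrecy appears in
\cite{Cheng}.  The two parents lifted below are those of Ravindrakumar
\emph{et al.} \cite{PCC} and of Fang, Liu, and Kang \cite{FLK}.

The closest work is \cite{FLLK}, which contains the only earlier proof of the
theorem known to us.  We take from it the block formulation, the inheritance
argument, the count of runs, and the lower bound, and we include their proofs.
Up to signs and the order of coordinates, our two steps are the cases
$|b-L|=1$ of its encoders, and \cite[Example~2]{FLLK} writes one small case as
a one-time pad.  What is new here is that these cases suffice, together with
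their direct verification over any abelian group.  Adding shifted packets and
decoding from one end is also the idea behind zigzag-decodable codes
\cite{SG}.  Coding along diagonals is standard for burst-erasure codes
\cite{MS} and is used in the analysis in \cite{FLLK}.  The polynomial masking
in the appendices is Shamir's \cite{Shamir}.

\section{System Model}

Let $N,K\ge2$ and $1\le L<K$.  We write $[n]=\{1,\ldots,n\}$ and
$[a:b]=\{a,\ldots,b\}$.  Users, caches, and block positions are indexed by
$\ZK$, and $V_{\mathcal S}$ denotes $(V_i)_{i\in\mathcal S}$.  For $w\in[K]$,
put
\begin{align*}
\T{w}\triangleq\{u,u+1,\ldots,u+w-1\}\subseteq\ZK,
\qquad
\A\triangleq\T{L}.
\end{align*}

The files $W_1,\ldots,W_N$ are independent and uniform on $\mathcal Q^F$ for
a finite alphabet $\mathcal Q$.  The cache contents $Z_i$ are computed from
the files and an independent private seed before the demands are known.  For
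each public demand vector $\mathbf d\in[N]^K$, the server computes a broadcast
$X_{\mathbf d}$ from the same data.  The scheme is \emph{secure} if, for all
$\mathbf d$ and $u$,
\begin{align}
H(W_{d_u}\mid Z_{\A},X_{\mathbf d})=0,
\qquad
I\bigl(W_{[N]\setminus\{d_u\}};Z_{\A},X_{\mathbf d}\mid W_{d_u}\bigr)=0.
\label{eq:secure}
\end{align}
It \emph{achieves} $(M,R)$ if every cache alphabet has size at most
$|\mathcal Q|^{MF}$ and every broadcast alphabet has size at most
$|\mathcal Q|^{RF}$.  Independent repetitions then achieve the same pair with
arbitrarily long files.  A \emph{parent} is a secure scheme for $L=1$, and we
denote its caches by $\widetilde Z_u$.

\section{Secure Lifting by Unit Steps}

We first define the encoders for an arbitrary pair of window lengths, so that
they can be composed.  We then give the two unit steps, chain them, and apply
the result to a parent.

\subsection{Window converters and their composition}

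\begin{Def}[Converter]
Let $a,c\in[K]$.  An \emph{$(a\to c)$ converter} is a map from inputs
$V=(V_i)_{i\in\ZK}$ to outputs $C=(C_i)_{i\in\ZK}$ over finite alphabets.  It
may use a random seed independent of the input.  For every $u$, it must
satisfy two conditions.
\begin{itemize}[leftmargin=2.5em]
\item[(R)] A fixed function of $C_{\T{c}}$ returns $v_{\T{a}}$ with
probability one on every input $v$.
\item[(S)] The distribution of $C_{\T{c}}$ on input $v$ depends only on
$v_{\T{a}}$.
\end{itemize}
We call $V_{\T{a}}$ the \emph{targets} of user $u$.
\end{Def}

\begin{Remark}[Agreement with valid local transformations]
In \cite{FLLK}, an encoder for span $b$ is called valid if
\begin{align*}
H\bigl(V_{\T{b}}\mid C_{\A}\bigr)=0,
\qquad
I\bigl(V_{\ZK\setminus\T{b}};C_{\A}\mid V_{\T{b}}\bigr)=0
\end{align*}
for all $u$ and all joint input laws.  Conditions (R) and (S) imply these
equalities.  Conversely, the equalities for the uniform law imply (R) and (S),
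because that law gives every input positive probability.  The valid encoders
are therefore exactly the $(b\to L)$ converters.
\end{Remark}

\begin{Lem}[Composition]
\label{lem:compose}
An $(a\to w)$ converter followed by a $(w\to c)$ converter with an
independent seed is an $(a\to c)$ converter.
\end{Lem}

\begin{IEEEproof}
Write the two stages as $V\mapsto Y\mapsto C$.  The window $C_{\T{c}}$
determines $Y_{\T{w}}$, which determines $V_{\T{a}}$.  This is (R).  By (S)
for the second stage, there is a conditional distribution $P_u$, not depending
on $v$, such that
\begin{align*}
\Pr\{C_{\T{c}}=z\mid V=v\}
=\sum_y P_u(z\mid y)\Pr\{Y_{\T{w}}=y\mid V=v\}.
\end{align*}
By (S) for the first stage, the right side depends only on $v_{\T{a}}$.
\end{IEEEproof}

\subsection{Two unit steps}

Let $G$ be any finite abelian group, for example bit strings of a fixed length
under XOR.  Vector entries are numbered from zero.  Each step makes every
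vector one entry longer.

\begin{Lem}[Narrowing step]
\label{lem:narrow}
Let $1\le w\le K-1$ and $V_i\in G^w$.  Then
\begin{align}
C_i=(V_i,0)-(0,V_{i+1})\in G^{w+1}
\label{eq:narrow}
\end{align}
defines a $(w+1\to w)$ converter.
\end{Lem}

\begin{IEEEproof}
The window $C_u,\ldots,C_{u+w-1}$ is a function of $V_u,\ldots,V_{u+w}$, which
gives (S).  For (R), read each vector as the coefficient list of a polynomial
in a formal variable $x$.  Then $C_i=V_i-xV_{i+1}$, so
\begin{align*}
C_u+xC_{u+1}+\cdots+x^{w-1}C_{u+w-1}=V_u-x^wV_{u+w}.
\end{align*}
The lowest $w$ coefficients of this sum are $V_u$.  The relations
$xV_{i+1}=V_i-C_i$ then give $V_{u+1},\ldots,V_{u+w}$ in turn.
\end{IEEEproof}

\begin{Lem}[Widening step]
\label{lem:widen}
Let $1\le w\le K-2$, put $g=K-w-1$, and let $V_i\in G^g$.  Draw $K$
independent uniform keys $C_{i,0}\in G$, and complete $C_i\in G^{g+1}$ by
\begin{align}
C_{i+1,j+1}=C_{i,j}+V_{i,j},
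\qquad i\in\ZK,\quad j\in[0:g-1].
\label{eq:widen}
\end{align}
This defines a $(w\to w+1)$ converter.
\end{Lem}

\begin{IEEEproof}
By \eqref{eq:widen}, the neighbors $C_i$ and $C_{i+1}$ determine $V_i$, which
gives (R).

For (S), fix the input $v$ and partition the output into the $K$
\emph{diagonals}
\begin{align*}
(C_{s,0},C_{s+1,1},\ldots,C_{s+g,g}),\qquad s\in\ZK.
\end{align*}
Every entry of diagonal $s$ is the key $C_{s,0}$ plus a constant.  Hence the
diagonals are independent, and each single entry is uniform.

The window $\T{w+1}$ omits $g\ge1$ consecutive caches.  A forward walk on the
cycle needs $g+1$ steps to leave the window and reenter it, and a diagonal
makes only $g$ steps.  The entries of a diagonal that lie in the window, if
any, are therefore consecutive.  The first of them is uniform.  Each later one
is its predecessor plus some $v_{i,j}$ with both $i$ and $i+1$ in the window,
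that is, with $i\in\T{w}$.  So the distribution of the window depends only on
$v_{\T{w}}$.
\end{IEEEproof}

\subsection{Chaining the steps}

Between two steps, we cut each string afresh into the number of equal pieces
that the next step requires.  Put
$\Lambda\triangleq\operatorname{lcm}(1,2,\ldots,K)$.  Consecutive integers are
coprime, so $w(w+1)$ divides $\Lambda$ for every $w\in[K-1]$.

\begin{Theo}[Chained encoder]
\label{thm:chain}
Let $\Sigma$ be a finite abelian group and $m$ a positive multiple of
$\Lambda$.  For every $b\in[K]$, there is a $(b\to L)$ converter with
$V_i\in\Sigma^m$ and $C_i\in\Sigma^{m\mu_{b,L}}$.
\end{Theo}

\begin{IEEEproof}
For $b=L$, take $C=V$.

For $b>L$, put $m_w=mb/w$.  For $w=b-1,\ldots,L$, the number
$\ell=mb/(w(w+1))$ is an integer, and $(m_{w+1},m_w)=(w\ell,(w+1)\ell)$.
Lemma~\ref{lem:narrow} with $G=\Sigma^\ell$ is thus a $(w+1\to w)$ converter
from length $m_{w+1}$ to length $m_w$.

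For $b<L$, put $m_w=m(K-b)/(K-w)$.  For $w=b,\ldots,L-1$ and $g=K-w-1$, the
number $\ell=m(K-b)/(g(g+1))$ is an integer, and
$(m_w,m_{w+1})=(g\ell,(g+1)\ell)$.  Lemma~\ref{lem:widen} with $G=\Sigma^\ell$
is thus a $(w\to w+1)$ converter from length $m_w$ to length $m_{w+1}$.

In both cases $m_b=m$ and $m_L=m\mu_{b,L}$.  Compose the steps by
Lemma~\ref{lem:compose}.
\end{IEEEproof}

\begin{Example}[Two binary chains]
Let $(K,L)=(6,3)$.  For spans $5$ and $1$, inputs of $12$ bits already
suffice.  Cut each input into four $3$-bit pieces and apply one step to get
$15$ bits.  Cut these into three $5$-bit pieces and apply a second step to get
$20$ bits.  Two narrowing steps take the window length along $5\to4\to3$, and
two widening steps take it along $1\to2\to3$.  The cost is
$20/12=\mu_{5,3}=\mu_{1,3}$.
\end{Example}

\subsection{From blocks to a secure scheme}

Let $\Pi$ consist of the files and the seed of a parent.  A \emph{block list}
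for the parent is a finite family of tuples
$V^{(\beta)}=(V_i^{(\beta)})_{i\in\ZK}$ with spans $b_\beta\in[K]$.  The $K$
entries of a tuple are functions of $\Pi$ of equal length.  For every $u$, we
require that the cache $\widetilde Z_u$ and the collection of targets
$\bigl(V^{(\beta)}_{\T{b_\beta}}\bigr)_\beta$ determine each other.  Entries
may be correlated or repeated.

\begin{Propo}[Inheritance, {\cite[Proposition~1]{FLLK}}]
\label{prop:inherit}
Encode each block $\beta$ by a $(b_\beta\to L)$ converter, with the seeds and
$\Pi$ mutually independent.  Store $Z_i=(C_i^{(\beta)})_\beta$ and send the
parent's broadcast.  The resulting scheme is secure.
\end{Propo}

\begin{IEEEproof}
By (R), user $u$ obtains $\widetilde Z_u$ and decodes as in the parent.  Given
$\Pi$, the outputs of different blocks are independent, and by (S) the law of
each $C^{(\beta)}_{\A}$ depends only on $\widetilde Z_u$.  Hence
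$I(\Pi;Z_{\A}\mid\widetilde Z_u)=0$.  Put $W'=W_{[N]\setminus\{d_u\}}$.  Since
$W'$, $W_{d_u}$, and $X_{\mathbf d}$ are functions of $\Pi$, the chain rule
and the secrecy of the parent give
\begin{align*}
I(W';Z_{\A},X_{\mathbf d}\mid W_{d_u})
\le I(W';\widetilde Z_u,X_{\mathbf d}\mid W_{d_u})
+I(\Pi;Z_{\A}\mid\widetilde Z_u)=0.
\end{align*}
This proves \eqref{eq:secure}.
\end{IEEEproof}

\begin{Remark}[Symbols held by every user]
The admissible parents of \cite{FLLK} may also have symbols common to all
caches, which are stored there by a separate MDS code.  Here such a symbol is
cut into $K$ equal parts, which form a block of span $K$.
Theorem~\ref{thm:chain} then stores the same fraction $\mu_{K,L}/K=1/L$ of it
in each cache.  Repeating the parent provides the required divisibility, so
every admissible parent is covered.
\end{Remark}

\section{Memory-Rate Points and Exact Allocation}

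Fix any prime power $q$ and put $Q=q^\Lambda$.  As an additive group,
$\F_Q^h$ is $\F_q^{\Lambda h}$.  For every $h\ge1$ and every span $b$,
Theorem~\ref{thm:chain} with $\Sigma=\F_q$ therefore gives a $(b\to L)$
converter whose inputs and output alphabets $\mathcal C_i$ satisfy
\begin{align}
V_i\in\F_Q^h,
\qquad
|\mathcal C_i|=q^{\Lambda h\mu_{b,L}}=Q^{h\mu_{b,L}}.
\label{eq:size}
\end{align}

\subsection{The Lifted Family and the Rate-One Point}

We use two known parents over $\F_Q$.  Appendix~\ref{app:parents} describes
and verifies both.
\begin{itemize}[leftmargin=*]
\item The \emph{subset-indexed parent} \cite{PCC} has a parameter
$t\in[0:K-2]$ and rate $K/(t+1)$.  It has $N$ families of shares indexed by
the $t$-subsets of $\ZK$ and one family of keys indexed by the
$(t+1)$-subsets.  Every share and key has length $F/\binom{K-1}{t}$.  User $u$
caches those whose index contains $u$.
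\item The \emph{rate-one parent} \cite{FLK} has a block list of $N-1$ blocks
of span $K-1$, with entries of length $F$.
\end{itemize}
A \emph{run} of a proper subset of $\ZK$ is a maximal set of cyclically
consecutive elements of it.  As in \cite{FLLK}, put
\begin{align*}
\Gamma(K,r,b)\triangleq
\begin{cases}
\binom{K-b-2}{r-b},&1\le b\le r\le K-2,\\
1,&b=r=K-1,\\
0,&\text{otherwise}.
\end{cases}
\end{align*}
This is the number of $r$-subsets with a run of length $b$ ending at $0$.
Indeed, for $b\le K-2$, such a subset contains $b$ prescribed elements and
avoids their two neighbors.  For $b=K-1$, it equals $\ZK\setminus\{1\}$.

\begin{Theo}[Lifted points, {\cite[Theorem~3 and Proposition~2]{FLLK}}]
\label{thm:family}
Let $N,K\ge2$ and $1\le L<K$.  For each $t\in[0:K-2]$, a secure scheme over
$\F_Q$ achieves
\begin{align}
M(t)=\frac{1}{\binom{K-1}{t}}\sum_{b=1}^{K-1}
\mu_{b,L}\bigl[N\Gamma(K,t,b)+\Gamma(K,t+1,b)\bigr],
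\qquad
R(t)=\frac K{t+1}.
\label{eq:Mt}
\end{align}
A secure scheme also achieves $\bigl((N-1)(K-1)/L,\,1\bigr)$.  Each scheme
sends the broadcast of its parent.
\end{Theo}

\begin{IEEEproof}
Consider one family $(Y_{\mathcal S})_{|\mathcal S|=r}$ of the subset-indexed
parent, so that $r\le K-1$.  For every $\mathcal S$ with a run ending at $0$,
form the block $V_i=Y_{\mathcal S+i}$, and take the length $b$ of that run as
its span.  This gives $\Gamma(K,r,b)$ blocks of span $b$.

Position $i$ is a target of user $u$ exactly when $u\in\{i-b+1,\ldots,i\}$,
and this set is the run of $\mathcal S+i$ ending at $i$.  So user $u$ caches
all its targets.  Conversely, suppose $u\in\mathcal S'$, and let the run of
$\mathcal S'$ containing $u$ end at $i$.  Then $Y_{\mathcal S'}$ is a target of
$u$, at position $i$ of the block formed from $\mathcal S'-i$.

The blocks of all $N+1$ families thus form a block list.
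Proposition~\ref{prop:inherit} with the converters \eqref{eq:size} gives
\eqref{eq:Mt}.  For the rate-one parent, it gives memory
$(N-1)\mu_{K-1,L}=(N-1)(K-1)/L$.
\end{IEEEproof}

\subsection{The Exact Blockwise Minimum}

Given a parent and a block list, a lifting is \emph{block separable and parent
preserving} \cite[Definition~3]{FLLK} if it has the form in
Proposition~\ref{prop:inherit}, with each block stored in its own fixed-length
segment of every cache.  The converters are arbitrary.  They may be nonlinear
and may treat the caches unequally.  The \emph{allocation} of a cache is the
sum of its segment lengths divided by $F$.

\begin{Theo}[Exact minimum allocation, {\cite[Theorem~4]{FLLK}}]
\label{thm:exact}
Let $K\ge2$, $1\le L<K$, and $Q=q^\Lambda$ for any prime power $q$.  The
following hold for all $b\in[K-1]$ and all $h\ge1$.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item For a $(b\to L)$ converter with inputs in $\F_Q^h$ and output alphabets
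$\mathcal C_i$, put $a_i=h^{-1}\log_Q|\mathcal C_i|$.  Then
$\frac1K\sum_ia_i\ge\mu_{b,L}$.  This bound also holds with any other finite
field in place of $\F_Q$.
\item Some such converter has $a_i=\mu_{b,L}$ for every $i$.
\item For the subset-indexed parent over $\F_Q$ and its block list, the
minimum worst-cache allocation over all block-separable parent-preserving
liftings is $M(t)$.
\end{enumerate}
\end{Theo}

\begin{IEEEproof}
For (i), take independent uniform inputs and measure entropy in units of one
input, so that $H(C_i)\le a_i$.  By (R), $C_{\A}$ determines the $b$ targets
of user $u$.  By (S), it is independent of the other $K-b$ inputs.  The $K$
outputs together determine those inputs as well, by (R) for all users.  Hence
\begin{align*}
b\le H(C_{\A})\le\sum_{i\in\A}a_i,
\qquad
K-b=H\bigl(V_{\ZK\setminus\T{b}}\mid C_{\A}\bigr)
\le H(C_{\ZK\setminus\A})\le\sum_{i\notin\A}a_i.
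\end{align*}
Summing over $u$ gives $Kb\le L\sum_ia_i$ and $K(K-b)\le(K-L)\sum_ia_i$.  This
proves (i), and no property of the field was used.

Part (ii) is \eqref{eq:size}.

For (iii), the list has $N\Gamma(K,t,b)+\Gamma(K,t+1,b)$ blocks of span $b$,
each with $h=F/\binom{K-1}{t}$.  Summing (i) over the blocks shows that the
average allocation, and hence the largest, is at least $M(t)$.  By (ii), all
caches can have allocation exactly $M(t)$.  Only the number of blocks of each
span enters, so the way runs are packed into blocks is immaterial.
\end{IEEEproof}

\section{Conclusion}

Encoders between cyclic windows compose, and the optimal cost $\mu_{b,L}$ is
the product of the unit-step costs between $b$ and $L$.  The lifting theorem
therefore rests on two additive formulas, \eqref{eq:narrow} and
\eqref{eq:widen}.  They give the exact blockwise allocation and the lifted
memory-rate points with no condition on the characteristic.

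\appendices

\section{The Two Parent Schemes}
\label{app:parents}

\subsection{The subset-indexed parent}

This is the scheme of \cite[Section~IV]{PCC}.  Let $F=h\binom{K-1}{t}$ and
$\kappa=\binom Kt-\binom{K-1}{t}$, so that a user caches $\kappa$ shares of
each file.  For file $n$, form a polynomial of degree less than $\binom Kt$
with coefficients in $\F_Q^h$.  Its lowest $\kappa$ coefficients are fresh and
uniform, and the others are the $\binom{K-1}{t}$ parts of $W_n$.  The shares
$Y_{n,\mathcal S}$, $|\mathcal S|=t$, are its values at distinct points of
$\F_Q$, which exist because $Q\ge2^K$.  By interpolation, all the shares
determine $W_n$, and any $\kappa$ of them are jointly uniform for each value of
$W_n$.  The keys $E_{\mathcal R}\in\F_Q^h$, $|\mathcal R|=t+1$, are fresh and
uniform.  The server sends
\begin{align*}
X_{\mathcal R}=E_{\mathcal R}
+\sum_{k\in\mathcal R}Y_{d_k,\mathcal R\setminus\{k\}},
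\qquad|\mathcal R|=t+1,
\end{align*}
at rate $\binom K{t+1}/\binom{K-1}t=K/(t+1)$.

If $u\in\mathcal R$, user $u$ caches every term of $X_{\mathcal R}$ except
$Y_{d_u,\mathcal R\setminus\{u\}}$.  It thus obtains all shares of $W_{d_u}$.
For secrecy, collect those shares, the cached shares of the other files, the
cached keys, and the messages $X_{\mathcal R}$ with $u\notin\mathcal R$.  Each
of these messages is masked by its own uncached key, so the collection is
independent of the unrequested files.  It determines $W_{d_u}$, the cache, and
the whole broadcast, which proves \eqref{eq:secure}.

\subsection{The rate-one parent}

This is the scheme of \cite[Theorem~2]{FLK}, in the block form of
\cite[Appendix~C]{FLLK} and with symmetric notation.  Put $V_i^{(1)}=0$ for
all $i$.  For each $n\in[2:N]$, use fresh randomness to choose
$V_0^{(n)},\ldots,V_{K-1}^{(n)}\in\F_Q^F$ uniformly subject to
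$\sum_iV_i^{(n)}=W_n-W_1$.  User $u$ caches all positions except $u-1$, so
these are $N-1$ blocks of span $K-1$.  Each cache is uniform and independent
of the library.  The server sends
$X_{\mathbf d}=W_1+\sum_{k\in\ZK}V_{k-1}^{(d_k)}$.  Then
\begin{align*}
X_{\mathbf d}-W_{d_u}
=\sum_{k\ne u}\bigl(V_{k-1}^{(d_k)}-V_{k-1}^{(d_u)}\bigr)
\end{align*}
is a function of $\widetilde Z_u$.  So the user decodes $W_{d_u}$, and its
observation is a function of $(W_{d_u},\widetilde Z_u)$.  That pair is
independent of the other files, which proves \eqref{eq:secure}.

\section{Smaller Packet Counts in Large Characteristic}
\label{app:packets}

In large characteristic, formulas \eqref{eq:narrow} and \eqref{eq:widen} can
be iterated without cutting the strings afresh.  This gives the parameters of
\cite[Theorems~1 and~2]{FLLK}.  For $b\ge L$, the result is the Pascal encoder
of that paper up to signs.

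\begin{Propo}[Iteration on scalars]
Let $\F$ be a finite field of characteristic greater than $K$.  For
$L\le b\le K-1$, there is a deterministic linear $(b\to L)$ converter with
$V_i\in\F^L$ and $C_i\in\F^b$.  For $1\le b<L$, there is a $(b\to L)$
converter with $V_i\in\F^{K-L}$ and $C_i\in\F^{K-b}$ that uses $K(L-b)$ random
symbols.
\end{Propo}

\begin{IEEEproof}
The case $b=L$ is trivial, so let $\omega=|b-L|\ge1$.  Write
$(\Delta y)_j=y_{j+1}-y_j$.  For $\omega<m\le K$, the map
$\Delta^\omega:\F^m\to\F^{m-\omega}$ is onto, so its kernel has dimension
$\omega$.  The kernel contains the value sequences, at the distinct points
$0,\ldots,m-1$, of all polynomials of degree less than $\omega$, and hence
consists of them.  Interpolation now gives the following fact.
\begin{itemize}[leftmargin=2.5em]
\item[($*$)] For every $z$, the equation $\Delta^\omega y=z$ has exactly one
solution with prescribed values at any $\omega$ given positions.
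\end{itemize}

For $b>L$, apply formula \eqref{eq:narrow} $\omega$ times with $G=\F$, letting
the length grow from $L$ to $b$.  By rotation, consider $u=0$.  One round
replaces the sequence of polynomials $x^iV_i$ by its negated difference, so
\begin{align*}
(x^iC_i)_{i=0}^{L-1}=(-\Delta)^\omega\,(x^iV_i)_{i=0}^{b-1}.
\end{align*}
This gives (S).  The coefficient of $x^s$ in $x^iV_i$ vanishes unless
$s-L<i\le s$.  As a sequence in $i\in[0:b-1]$, it therefore has at least
$b-L=\omega$ known zeros, and the window supplies its $\omega$th difference.
By ($*$), the window determines this sequence for every $s$, which is (R).

For $b<L$, put $g=K-L$.  Apply formula \eqref{eq:widen} $\omega$ times with
$G=\F$ and $K$ fresh keys per round, letting the length grow from $g$ to
$g+\omega=K-b$.  On input $v$, the diagonals
$y=(C_{s+j,j})_{j=0}^{g+\omega-1}$ are independent, and each is a uniformly
random solution of
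\begin{align*}
\Delta^\omega y=(v_{s+j,j})_{j=0}^{g-1}.
\end{align*}
Thus $C_i,\ldots,C_{i+\omega}$ determine $v_i$, which gives (R).  For (S),
consider the entries of one diagonal that lie in $\A$.  If there are at most
$\omega$ of them, they are jointly uniform by ($*$).  Otherwise the diagonal
meets fewer than $g$ of the omitted caches, so it cannot leave the window and
reenter it, and these entries are consecutive.  The first $\omega$ are jointly
uniform by ($*$).  Each later one is determined by its $\omega$ predecessors
and some $v_{i,j}$ with $i,\ldots,i+\omega\in\A$, that is, with $i\in\T{b}$.
This proves (S).
\end{IEEEproof}

Independent parallel copies of a converter again form a converter.  Hence
\eqref{eq:size} also holds for $b\in[K-1]$ over the field used in
\cite{FLLK}, where $Q=p^{\operatorname{lcm}(L,K-L)}$ for a prime $p>K$, in the
sense that $|\mathcal C_i|=Q^{h\mu_{b,L}}$ is attained for every $h\ge1$.

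\end{document}
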